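\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathcal P}
\def\wX{\widetilde X}
\def\eop{\ \rule{6pt}{6pt}\par\vspace{3mm}}

\begin{document}

\title[The Schur multiplier of $\Gamma/{[M,N]}$]
{On the Schur multiplier and finiteness properties of group $\bf \Gamma/[M,N]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$, $N$ be non-trivial normal subgroups of a free group or a
hyperbolic surface group $\Gamma$. It is proved that the Schur
multiplier of $\Gamma/[M,N]$ has infinite rank whenever $MN$ has
infinite index. All pairs $M$, $N$ for which $\Gamma/[M,N]$ is finitely
presented, or of type $F_n$ or $FP_n$, are described.
\end{abstract}

\maketitle

{\bf 1. Introduction.} Suppose that $M$ and $N$ are non-trivial normal
subgroups of a free group $F$. Which finiteness properties can the group
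$F/[M,N]$ have? In particular, when is its Schur multiplier
$H_2(F/[M,N])$ finitely generated?

The case $M=N$ goes back to A.L.~Shmelkin \cite{shm}. G.~Baumslag,
R.~Strebel and M.W.~Thomson \cite{bst} proved that $H_2(F/\gamma_cN)$ is
not finitely generated if $c\ge2$ and $N$ has infinite index. The
multiplier of $F/[M,N]$ was studied by J.~Abarbanel and S.~Rosset
\cite{ar}, whose results for $|F:MN|=\infty$ need extra restrictions on
$M$ and $N$ (see the account in \cite{ko}). O.V.~Kulikova and
A.Yu.~Olshanskii \cite{ko} removed the restrictions for finite
presentability: $F/[M,N]$ is never finitely presented if
$|F:MN|=\infty$.

That theorem gives no information on the multiplier, since an infinitely
related group can even have trivial multiplier \cite{b71}. We prove the
homological statement without restrictions, and also for surface groups.
The rank of an abelian group $A$ means $\dim A\otimes\mathbb Q$.

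{\bf Theorem 1.} {\it Let $\Gamma$ be a free group or the fundamental
group of a closed surface of negative Euler characteristic, and let $M$,
$N$ be non-trivial normal subgroups of $\Gamma$. Suppose that $MN$ has
infinite index, or that $\Gamma$ is not finitely generated. Then
$H_2(\Gamma/[M,N])$ has infinite rank. If $\Gamma$ is free, then
$H_2(\Gamma/[M,N])$ has a free abelian direct summand of infinite rank.}

Thus $\Gamma/[M,N]$ is not of type $FP_2$, and for free $\Gamma$ it is
not of type $FP_2$ over any field.

If $MN$ has finite index in a finitely generated $\Gamma$ and $M$, $N$
are normally finitely generated, then so is $[M,N]$ \cite{ar}. The next
lemma treats arbitrary $M$ and $N$. Let $\P$ be one of the properties
$F_n$, $FP_n$, where $2\le n\le\infty$; recall that $F_2$ is finite
presentability. A {\it central quotient} of a group is its quotient by a
central subgroup.

{\bf Lemma 1.} {\it Let a finitely presented group $L$ be the product of
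normal subgroups $M$ and $N$. Then $L/[M,N]$ has $\P$ if and only if both
$L/M$ and $L/N$ are central quotients of groups with $\P$.}

Together with Theorem 1, this gives a criterion with no finiteness
assumption on $M$ and $N$.

{\bf Theorem 2.} {\it Let $\Gamma$ be a free group or a surface group as
in Theorem 1, and $M$, $N$ any non-trivial normal subgroups. Then
$\Gamma/[M,N]$ has $\P$ if and only if $\Gamma$ is finitely generated,
$MN$ has finite index in $\Gamma$, and both $MN/M$ and $MN/N$ are central
quotients of groups with $\P$.}

{\bf Corollary 1.} {\it If, in addition, $M$ and $N$ are normally
finitely generated, then the following are equivalent: $MN$ has finite
index; $\Gamma/[M,N]$ is finitely presented; $\Gamma/[M,N]$ is of type
$FP_2$; $H_2(\Gamma/[M,N])$ has finite rank.}

Two ideas in the proof of Theorem 1 come from \cite{ko}: to use the lower
central series of $MN$, and to test the commutator of an element of $M$
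with a distant conjugate of an element of $N$. To reach the multiplier
one must also sum over $\Gamma/MN$, and the main task is to show that
these sums do not cancel. For this we adapt the $\Delta$-method of the
theory of group rings \cite{pas}.\vspace{3mm}

{\bf 2. Proofs.}

{\bf Proof of Lemma 1.} We use the following standard facts (see
\cite{bieri,geo}).

(a) A direct product of two groups has $\P$ if and only if both factors do.

(b) If $Z$ is a finitely generated central subgroup of $D$, then $D$ has
$\P$ if and only if $D/Z$ does.

(c) If $Z$ is central in a finitely generated group $D$ and $D/Z$ is of
type $FP_2$, then $Z$ is finitely generated.

(d) Type $FP_2$ is preserved by adding finitely many relations.

Suppose that $Q=L/[M,N]$ has $\P$. Then $Q=M_1N_1$, where $M_1$, $N_1$
are finitely generated subgroups of the images of $M$, $N$. They commute,
and so are normal. The group $Q/M_1$ is generated by the image of $N_1$,
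so it is a central extension of $L/M$. Likewise $Q/N_1$ is a central
extension of $L/N$. Hence $Q$ and $Q'=Q/M_1\times Q/N_1$ are central
extensions of $L/(M\cap N)=L/M\times L/N$, and $Q'$ is of type $FP_2$ by
(d). In their fibre product, take a finitely generated subgroup $D$
projecting onto both. The kernels of the two projections are central in
$D$, and finitely generated by (c). By (b) and (a), the groups $Q/M_1$
and $Q/N_1$ have $\P$.

Conversely, let $Q_1\to L/M$ and $Q_2\to L/N$ be central extensions with
$\P$. Choose a finitely generated free group $F$ with epimorphisms onto
$L$, $Q_1$, $Q_2$ that are compatible over $L/M$ and $L/N$. Let $J$,
$M_0$, $N_0$ be their kernels, and $M^+$, $N^+$ the preimages of $M$, $N$
in $F$. Then $[M^+,F]\le M_0\le M^+$ and $[N^+,F]\le N_0\le N^+$. After
adjoining finitely many elements of $M^+$ to $M_0$ and of $N^+$ to $N_0$,
we have $F=M_0N_0$. By (b), $F/M_0$ and $F/N_0$ still have $\P$. Now
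$$[M^+,N^+]\le M_0\cap N_0\le M^+\cap N^+,$$
and $M^+\cap N^+$ is central modulo $[M^+,N^+]$. So $F/[M^+,N^+]$ is a
central extension of $F/M_0\times F/N_0$, and it has $\P$ by (a)--(c).
The image of $J$ in it is central and normally finitely generated. By
(b), the quotient $L/[M,N]$ has $\P$.\eop

{\bf Proof of Theorem 1.} Put $K=[M,N]$. Since $K\le[\Gamma,\Gamma]$, the
five-term exact sequence shows that $H_2(\Gamma/K)$ maps onto
$K/[K,\Gamma]$. Call a homomorphism defined on $K$ {\it invariant} if it
kills $[K,\Gamma]$. It is enough to show that $K/[K,\Gamma]$ has infinite
rank and, for free $\Gamma$, to find an invariant homomorphism to a free
abelian group whose image has infinite rank.

Until Step 5, the group $\Gamma$ is finitely generated. ``Almost all''
means ``all but finitely many''. The notation is as follows:

$L=MN$, and $G=\Gamma/L$, an infinite group;

$\Delta$, the subgroup of elements of $G$ with finite conjugacy class;

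$X$, a rose or a closed surface with its standard cell structure, with
$\pi_1X=\Gamma$;

$\wX$, the covering of $X$ with fundamental group $L$;

$V=H_1(\wX)=L/[L,L]$, a left $\Z G$-module;

$V_M$ and $V_N$, the images of $M$ and $N$ in $V$, so that $V=V_M+V_N$.

The group $L$ is free and non-cyclic, and $\chi(X)<0$. By Magnus' theorem
\cite[Ch.~5]{mks}, the terms $\gamma_iL$ intersect trivially, and
$\gamma_iL/\gamma_{i+1}L$ embeds equivariantly in $V^{\otimes i}$, group
commutators becoming ring commutators. We may assume that $V_N\ne0$. Let
$c$ be the largest integer with $M\le\gamma_cL$. Then
$K\le\gamma_{c+1}L$. The images of $m\in M$, $n\in N$, $k\in K$ in
$V^{\otimes c}$, $V$, $V^{\otimes(c+1)}$ are denoted by $\bar m$,
$\bar n$, $\bar k$. For $g\in G$, we write ${}^gn$ for the conjugate of
$n$ by a chosen preimage of $g$; its image in $V$ is $g\bar n$.
\vspace{2mm}

{\it Step 1. Functionals.} By a {\it functional} we mean a homomorphism
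$f:V\to\R$ given by a square-summable cellular $1$-cocycle on $\wX$. It
is {\it finite} if the cocycle can be taken integral and finitely
supported. Since $G$ acts freely on edges, the function $h\mapsto f(hv)$
lies in $\ell^2(G)$ for every $v\in V$. It has finite support if $f$ is
finite.

On an orientable surface, cocycles are the divergence-free flows in the
dual graph. We need the following fact about flows.

$(\ast)$ {\it Let $Y$ be an orientable surface with infinitely many ends,
regularly covering $X$ and covered by $\wX$. Let $E$ be a finite set of
edges of its dual graph $Y^*$. Suppose that both endpoints of a finite
dual path in $\wX$ lie over infinite components of $Y^*\setminus E$. Then
some square-summable cocycle agrees with the unit flow along this path on
all edges over $E$.}

Indeed, the deck group of $Y$ has infinitely many ends, so $Y^*$ is
non-amenable. Every infinite component of $Y^*\setminus E$ therefore has
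positive Cheeger constant. Hence it is transient, and so are its
coverings. A transient graph carries a square-summable unit flow from any
vertex to infinity (see \cite[Chs.~2, 6]{lp} for these facts). Attach two
such flows, with opposite signs, at the endpoints of the path.

{\bf Lemma 2.} {\it Finite functionals separate the points of
$V\otimes\R$ unless $\wX$ is an orientable surface with more than one
end. If $\wX$ is an orientable surface with infinitely many ends, then
functionals separate the points of $V\otimes\R$.}

{\bf Proof of Lemma 2.} For a graph, take the coefficients of the edges.
For a surface, let $v$ be a real cycle, non-zero in homology and killed
by all finitely supported cocycles. By linear duality, $v=\partial u$ for
a possibly infinite $2$-chain $u$. The complement of the support of $v$
has finitely many components. On each of them $u$ is a multiple of the
fundamental class, and is zero if the component is non-orientable.

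If $\wX$ is non-orientable, then every unbounded component contains a
translate of a one-sided curve. So $u$ is finite, a contradiction. If
$\wX$ is orientable, then $u$ must take different values on two unbounded
components; otherwise we could make it finite by subtracting a constant.
Thus $\wX$ has more than one end. A dual path between these two
components has non-zero intersection number with $v$. If there are
infinitely many ends, apply $(\ast)$ to this path, with $Y=\wX$ and $E$
dual to the support of $v$.\eop

{\it Step 2. Invariant homomorphisms.} Given functionals
$f_1,\dots,f_c,f'$, put $f=f_1\otimes\dots\otimes f_c$ and
$f'_g(v)=f'(g^{-1}v)$. For $g\in G$ and $k\in K$ define
$$\Phi_g(k)=\sum_{h\in G}(f\otimes f'_g)(h\bar k).$$
Expand $\bar k$ into pure tensors. Each term is then a product of
$c+1\ge2$ square-summable functions of $h$, one of them shifted by $g$.
So the series converges absolutely, $\Phi_g$ is an invariant
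homomorphism, and
\begin{equation}\label{zero}
\Phi_g(k)\to0\quad\text{as }g\to\infty,\ \text{ for every }k\in K.
\end{equation}
The image of $[m,n]$ is $\bar m\otimes\bar n-\bar n\otimes\bar m$. Hence
\begin{multline}\label{main}
\Phi_g([m,{}^tn])=\sum_hf(h\bar m)f'(g^{-1}ht\bar n)\\
-\sum_hf_1(ht\bar n)\,(f_2\otimes\dots\otimes f_c\otimes f'_g)(h\bar m).
\end{multline}
For fixed $m$ and $n$, this is bounded in $g,t\in G$ by the
Cauchy--Schwarz inequality. If $c\ge2$, the second sum tends to $0$ as
$g\to\infty$, uniformly in $t$, because it involves both $f_2$ and $f'_g$.

Suppose that all the functionals are finite. Then $\Phi=\sum_g\Phi_g\,g$
is an invariant homomorphism $K\to\Z G$. Its image has finite rank if and
only if almost all $\Phi_g$ are zero. Put $\hat f(v)=\sum_hf(h^{-1}v)h$;
this is a homomorphism of left modules to $\Z G$. Let $*$ be the
involution of $\Z G$ with $g^*=g^{-1}$. Then (\ref{main}) gives
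\begin{align}
\Phi([m,n])&=\hat f(\bar m)^*\hat f'(\bar n)-\hat f(\bar n)^*\hat f'(\bar m)
&&\text{if }c=1,\label{c1}\\
\Phi([m,{}^tn])&=\hat f(\bar m)^*\,t\,\hat f'(\bar n)
\ \text{ for almost all }t&&\text{if }c\ge2.\label{c2}
\end{align}
For (\ref{c2}), note that in the second sum of (\ref{main}) the factor
$f_2$ confines $h$ to a finite set, and then $f_1$ confines $t$ to a
finite set.\vspace{2mm}

{\it Step 3. The case $|G:\Delta|=\infty$.} We need two lemmas.

{\bf Lemma 3.} {\it For every finite set $U\subset G$ there is
$g\notin U$ such that

{\rm(i)} $g$ centralizes $U\cap\Delta$;

{\rm(ii)} $g^{-1}ug\notin U$ for all $u\in U\setminus\Delta$;

{\rm(iii)} $gug\notin U$ for all $u\in U$.}

{\bf Proof of Lemma 3.} Call a set {\it small} if it is covered by
finitely many cosets of subgroups of infinite index. Finite sets and
$\Delta$ are small, and so is $\{x: x^{-1}ux=u'\}$ when $u\notin\Delta$.
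The centralizer $G_0$ of $U\cap\Delta$ has finite index, so it is not
small by B.H.~Neumann's lemma \cite{neu}. We can therefore choose
$g_1,g_2,\ldots\in G_0$ successively, avoiding a small set each time, so
that the elements $x_{ij}=g_i^{-1}g_j$ $(i<j)$ lie outside $U\cup\Delta$,
satisfy (ii), and satisfy
$$x_{jk}^{-1}x_{ij}x_{jk}\notin U^{-1}Ux_{ij}\qquad(i<j<k).$$
Suppose that all $x_{ij}$ violate (iii). By Ramsey's theorem there are
$u,u'\in U$ and $i<j<k$ such that $x=x_{ij}$, $y=x_{jk}$ and $xy=x_{ik}$
all solve the equation $w^{-1}=uwu'^{-1}$. Then
$uxyu'^{-1}=y^{-1}x^{-1}=uyu'^{-1}uxu'^{-1}$. This gives
$y^{-1}xy=u'^{-1}ux$, a contradiction.\eop

{\bf Lemma 4.} {\it There is $z\in V$ such that for every $v\in V$ some
functional $f'$ satisfies
$$f'(z)=1,\qquad f'(\delta z)=0\ \ (1\ne\delta\in\Delta),\qquad f'(v)\in\Z.$$
If $\Gamma$ is free, then $f'$ can be taken finite.}

{\bf Proof of Lemma 4.} Let $Y=\wX/\Delta$. This is an infinite regular
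covering of $X$, and $\pi_1Y\ge L$ is not cyclic. Every based loop in $Y$
has a {\it monodromy} in $\Delta$, and it lifts to a loop in $\wX$
exactly when the monodromy is trivial. Translating loops and moving the
base point changes the monodromies by conjugation in $G$.

Suppose that a path-connected set $W\subset Y$ contains a translate of
every compact set. Then loops in $W$ realize all monodromies. Indeed, the
$G$-conjugacy class of any $\delta\in\Delta$ is realized by a finite
bouquet of loops, and a translate of this bouquet realizes the same class.

Let $Y$ be a graph. Take an edge $e$ of a simple cycle, and let $W$ be
the complement of the interior of $e$. Multiplying the cycle by a loop in
$W$, we get a loop with trivial monodromy which crosses $e$ exactly once.
Let $z$ be the class of a lift, and $f'$ the coefficient of the oriented
edge over $e$ that this lift crosses.

Let $Y$ be a non-planar surface. Then it contains a one-holed torus: if
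it contains a M\"obius band, join three disjoint translates of it by
strips. Take many disjoint translates of the torus and join them by
strips to a disc. The result is an orientable subsurface which is a disc
with bands, the feet of the bands occurring in the order
$a_1,b_1,a_1,b_1,a_2,b_2,a_2,b_2,\dots$. The monodromies of the loops
$a_i$, $b_i$ through the bands lie in a finite set independent of the
number of translates. So for some $i<j<l$, the three pairs $(a_i,b_i)$,
$(a_j,b_j)$, $(a_l,b_l)$ have the same monodromies. The closed curves
$a_ia_j^{-1}$ and $b_jb_l^{-1}$ have trivial monodromy. Drawn with chords
in the disc, they cross each other exactly once. Choose lifts that meet.
Let $z$ be the class of the first, and $f'$ the intersection number with
the second, suitably co-oriented.

Finally, let $Y$ be planar. It is neither a plane nor an annulus, so it
has infinitely many ends. Take a simple proper line $\ell$ in $Y^*$
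joining two different ends. The set $W=Y\setminus\ell$ is connected and
contains a neighbourhood of a third end. As in the graph case, there is a
loop with trivial monodromy which crosses $\ell$ exactly once. Let $z$ be
the class of a lift, and $\tilde\ell$ the lift of $\ell$ that it crosses.
The intersection number with $\tilde\ell$ satisfies the three conditions,
but its cocycle is not square-summable. To correct this, represent $z$
and $v$ by cellular cycles, and let $E$ be dual to the projections of
their supports. Apply $(\ast)$ to a segment of $\tilde\ell$ containing
all its edges over $E$. The values on $v$ and on all $\delta z$ do not
change.\eop

We claim that there are $m\in M$, $n\in N$ and functionals
$f_1,\dots,f_c,f'$, all finite if $\Gamma$ is free, such that
\begin{equation}\label{sigma}
\sigma=\sum_{\delta\in\Delta}f(\delta\bar m)f'(\delta\bar n)\ne0.
\end{equation}
Write the element $z$ of Lemma 4 as $v+\bar n$, with $v\in V_M$ and
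$n\in N$, and take the corresponding $f'$. Put $p_\delta=f'(\delta v)$
and $q_\delta=f'(\delta\bar n)$. Then $p_\delta=-q_\delta$ for
$\delta\ne1$, while $p_1+q_1=1$ and $p_1\in\Z$. Hence
$p_\delta q_\delta\le0$ for all $\delta$.

If one of these products is non-zero, then $v\ne0$ and so $c=1$. In this
case (\ref{sigma}) holds with $f=f'$ and $\bar m=v$.

Otherwise $p_\delta=q_\delta=0$ for $\delta\ne1$, and
$\{p_1,q_1\}=\{0,1\}$. If $p_1=1$, then $c=1$ and we may interchange $M$
and $N$. So assume that $q_1=1$. Choose $m\in M$ with $\bar m\ne0$. The
group $G$ is not virtually cyclic, so it has one end or infinitely many.
By Lemma 2 there are $f_1,\dots,f_c$ with $f(\bar m)\ne0$. Then
$\sigma=f(\bar m)$, and the claim is proved.

Apply Lemma 3 to an increasing sequence of finite sets exhausting $G$.
The resulting elements $g_j$ tend to infinity. For all
$\alpha,\beta\in\ell^2(G)$ we have
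$$\sum_h\alpha(h)\beta(g_j^{-1}hg_j)\to
\sum_{\delta\in\Delta}\alpha(\delta)\beta(\delta),\qquad
\sum_h\alpha(hg_j)\beta(g_j^{-1}h)\to0.$$
For finitely supported $\alpha$ and $\beta$ these are eventually
equalities, by (i), (ii) and (iii). The general case follows by the
Cauchy--Schwarz inequality. Now put $g=t=g_j$ in (\ref{main}). The first
sum tends to $\sigma$. The second tends to $0$, by the second limit above
if $c=1$ and by Step 2 if $c\ge2$. Thus
\begin{equation}\label{limit}
\Phi_{g_j}([m,{}^{g_j}n])\to\sigma\ne0.
\end{equation}

If $K/[K,\Gamma]$ had finite rank, the $\Phi_g$ would span a
finite-dimensional space. On this space
$\|\Psi\|=\sup_t|\Psi([m,{}^tn])|$ is a seminorm. In finite dimension,
the pointwise convergence (\ref{zero}) implies $\|\Phi_{g_j}\|\to0$,
which contradicts (\ref{limit}). If $\Gamma$ is free, then (\ref{limit})
also shows that $\Phi:K\to\Z G$ has image of infinite rank.\vspace{2mm}

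{\it Step 4. The case $|G:\Delta|<\infty$.} Here $\Delta$ is finitely
generated, so its centre has finite index. Hence $G$ has a non-trivial
free abelian normal subgroup $A$ of finite index $d>1$.

Let $B$ be the subring of $\Z A$ fixed by the finite group generated by
$*$ and the conjugations by $G$. Let $S$ be the set of elements of $B$
not divisible in $\Z A$ by any prime factor of $d$. This is a
multiplicative set of central non-zero-divisors of $\Z G$. Put
$R=S^{-1}\Z G$. The involution $*$ extends to $R$.

{\bf Lemma 5.} {\it {\rm(i)} The $R$-module $S^{-1}V$ is free of positive
rank. Every $R$-linear map $S^{-1}V\to R$ has the form $s^{-1}\hat f$,
where $s\in S$ and $f$ is a finite functional.

{\rm(ii)} The only central idempotents of $R$ are $0$ and $1$.

{\rm(iii)} If $\kappa\in R$ and $\kappa^*r=r^*\kappa$ for all $r\in R$,
then $\kappa=0$.}

{\bf Proof of Lemma 5.} (i) The set $S$ is the complement of finitely
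many prime ideals of $B$, and $\Z G$ is a finitely generated $B$-module.
So $R$ is a semilocal ring, and finitely generated stably free
$R$-modules are free \cite[\S20]{lam}.

For $1\ne a\in A$, the product of the images of $a-1$ under the finite
group above lies in $S$. Thus $a-1$ and $a^2-1$ are units of $R$. Hence
$H_0(\Gamma;R)=0$ and, if $X$ is a surface, $H^2(\Gamma;R)=0$ by
Poincar\'e duality. So in the localized chain complex
$C_2\to C_1\to C_0$ of $\wX$, the first map is split injective and the
second is surjective. It follows that $S^{-1}V$ is stably free of rank
$-\chi(X)>0$ and is a direct summand of $C_1/\partial C_2$. A linear map
$S^{-1}V\to R$ therefore extends to a map $C_1\to R$ killing
$\partial C_2$. Clearing denominators and taking the coefficient of
$1\in G$ gives the required cocycle.

(ii) We use the usual trace argument. The ring $R$ is a free module of
rank $d$ over the domain $S^{-1}\Z A$. Multiplication by a central
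idempotent $e$ has trace $de_A$, where $e_A$ is the component of $e$ in
$S^{-1}\Z A$. The trace also equals the rank of this projection, an
integer between $0$ and $d$. A rational number in $S^{-1}\Z A$ has
denominator prime to $d$. So the rank is $0$ or $d$.

(iii) We may assume that $\kappa\in\Z G$. Taking $r=1$ and $r=g$, we get
$g\kappa g=\kappa$ for all $g\in G$. If $h$ is in the support of
$\kappa$, then so is $(ah^{-1})h(ah^{-1})=a^2h^{-1}$ for every $a\in A$.
This is impossible, as the support is finite.\eop

Let $V_0$ be the common kernel of the finite functionals. By Lemma 5(i),
it is the kernel of $V\to S^{-1}V$. Fix $z\in S^{-1}V$ and a linear map
$\lambda:S^{-1}V\to R$ with $\lambda(z)=1$. In each of the two cases
below we find an invariant homomorphism $K\to\Z G$ with image of infinite
rank.\vspace{2mm}

{\it Case 1: neither $V_M$ nor $V_N$ lies in $V_0$.} Then $c=1$. Suppose
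that every homomorphism $\Phi$ in (\ref{c1}) has image of finite rank.
Fix finite functionals $f$, $f'$ and elements $u\in V_M$, $v\in V_N$. The
elements
$$T(g)=\hat f(u)^*g\hat f'(v)-\hat f(v)^*g^{-1}\hat f'(u)$$
are values of $\Phi$, so their supports lie in one finite set. They also
lie in $UgU\cup Ug^{-1}U$ for a finite set $U$. Hence $T(g)=0$ for almost
all $g$.

Take $1\ne a\in A$. As a function of $k\in\Z$, the element $T(a^k)$ is an
integral linear combination of finitely many sequences $hb^k$, with
$h\in G$ and $b\in A$. Two different such sequences agree for at most one
$k$. So all coefficients vanish after like terms are collected, and
$T(1)=0$. By Lemma 5(i), it follows that
\begin{equation}\label{sym}
\xi(u)^*\eta(v)=\xi(v)^*\eta(u)
\end{equation}
for all $u\in S^{-1}V_M$, $v\in S^{-1}V_N$ and all linear maps
$\xi,\eta:S^{-1}V\to R$.

Write $z=u+v$ with such $u$ and $v$. Put $\mu=\lambda(u)$ and
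$\nu=\lambda(v)=1-\mu$. Applying (\ref{sym}) to $u$ and $rv$ gives
$\mu^*r\nu=\nu^*r^*\mu$. For $r=1$ this says that $\mu^*=\mu$. Thus
\begin{equation}\label{munu}
\mu r\nu=\nu r^*\mu\qquad(r\in R).
\end{equation}
Let $\kappa=\mu\nu=\nu\mu=\kappa^*$. Replacing $r$ in (\ref{munu}) by
$\nu r$ and by $r^*\mu$, we obtain $\kappa r\nu=\nu r^*\kappa$ and
$\kappa r\mu=\mu r^*\kappa$. Their sum is $\kappa r=r^*\kappa$, so
$\kappa=0$ by Lemma 5(iii). Hence $\mu$ is an idempotent. Multiplying
(\ref{munu}) on the left by $\mu$ shows that both its sides vanish, so
$\mu$ is central. By Lemma 5(ii) and symmetry, we may assume that
$\nu=\lambda(v)=1$.

Now let $u'\in V_M$. By (\ref{sym}), $\lambda(u')^*r=r^*\lambda(u')$ for
all $r$, so $\lambda(u')=0$. Using (\ref{sym}) with $\eta=\lambda$, we
get $\xi(u')=0$ for every $\xi$. Thus $V_M\subseteq V_0$, a
contradiction.\vspace{2mm}

{\it Case 2: one of $V_M$, $V_N$ lies in $V_0$.} We may assume that it is
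$V_M$. Then $S^{-1}V_N=S^{-1}V$. So there are $n\in N$ and a finite
functional $f'$ with $\hat f'(\bar n)=s\in S$. It suffices to find
$m\in M$, a non-zero $\alpha\in\Z G$ and an invariant homomorphism
$\Phi:K\to\Z G$ such that
\begin{equation}\label{goal}
\Phi([m,{}^tn])=\alpha^*ts\quad\text{for almost all }t\in G.
\end{equation}
Indeed, the elements $\alpha^*ts=(\alpha^*s)t$ are non-zero, and their
supports do not lie in any one finite set.

If $V_0=0$, then $c\ge2$. Choose $m$ and finite $f_1,\dots,f_c$ with
$f(\bar m)\ne0$, and apply (\ref{c2}).

Let $V_0\ne0$. A virtually abelian group has at most two ends, so by
Lemma 2 the space $\wX$ is an orientable surface with two ends. It is an
infinite cyclic covering of a closed orientable surface of genus at least
$2$. Hence it is a bi-infinite chain of copies of a surface of positive
genus with two boundary circles.

Call a map from $\wX$ to a finite rose {\it local} if it sends the
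complement of a compact set, its {\it support}, to the vertex. Every
essential loop remains essential under some local map. To see this, take
a finite subchain containing the loop, add one copy at each side, and
collapse each of the two remaining parts of $\wX$ to a point. The loop is
essential in the resulting closed orientable surface, whose fundamental
group is residually free \cite{b62}. So the loop survives under a map of
this surface to a rose, and we can homotope that map to send both points
to the vertex.

Hence there is a largest integer $b$ such that every local map takes $M$
into the term $\gamma_b$ of the fundamental group of the rose. Local maps
to a circle give exactly the finite functionals. As $V_M\subseteq V_0$,
we have $b\ge2$. Choose a local map $\varphi$, an element $m\in M$, and a
monomial $w=x_{i_1}\cdots x_{i_b}$ occurring in the Magnus expansion of
$\varphi_*(m)$. The coefficient of $w$ is a homomorphism
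$f:M/[M,L]\to\Z$. The element $\alpha=\sum_hf(h^{-1}m)h$ is a finite sum
and is non-zero.

Represent $f'$ by a local map $\psi$ to a circle, with Magnus variable
$y$. For almost all $g$, the supports of $\varphi$ and $\psi g^{-1}$ are
disjoint. These two maps then combine into a local map to the wedge of
their targets. It takes $M$ into $\gamma_b$, and so takes $K$ into
$\gamma_{b+1}$. Hence the coefficient of $wy$ is a homomorphism
$\theta_g:K/[K,L]\to\Z$. For the remaining $g$, put $\theta_g=0$.

The number $\theta_g(hk)$ is zero unless the $h$-translate of a fixed
loop representing $k$ meets both supports. This happens for only finitely
many pairs $(g,h)$. Therefore
$$\Phi(k)=\sum_{g,h}\theta_g(hk)\,g$$
is an invariant homomorphism $K\to\Z G$.

As in (\ref{main}), for non-exceptional $g$ the number
$\theta_g(h[m,{}^tn])$ equals $f(hm)f'(g^{-1}ht\bar n)$ minus a second
term. That term is the coefficient of $x_{i_1}$ for $htn$ multiplied by
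the coefficient of $x_{i_2}\cdots x_{i_b}y$ for $hm$. Since $b\ge2$, it
is non-zero only if the loop $hm$ meets both supports and the loop $htn$
meets the support of $\varphi$. These conditions confine $(g,h,t)$ to a
finite set. Also, for almost all $t$, no exceptional $g$ occurs in
$\alpha^*ts$. This proves (\ref{goal}).\vspace{2mm}

{\it Step 5. Free groups of infinite rank.} Let $\Gamma$ be free of
infinite rank, and let $M$, $N$ be any non-trivial normal subgroups.

Suppose first that the image of $MN$ in $H_1(\Gamma)$ has finite rank
$r$. Take a retraction $\rho$ onto a free factor $F$ of finite rank
greater than $r$ that meets both $M$ and $N$ non-trivially. Then $\rho(M)$
and $\rho(N)$ are non-trivial, and their product has infinite index in
$F$. Moreover, $K/[K,\Gamma]$ maps onto $\rho(K)/[\rho(K),F]$. So the
result follows from Steps 3 and 4.

Otherwise we may assume that the image of $N$ in $H_1(\Gamma)$ has
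infinite rank. Choose $a$ with $M\le\gamma_a\Gamma$ and an element
$m\in M\setminus\gamma_{a+1}\Gamma$. The map
$K\to\gamma_{a+1}\Gamma/\gamma_{a+2}\Gamma$ is an invariant homomorphism
to a free abelian group. The image of $[m,n]$ depends linearly on the
class of $n$ in $H_1(\Gamma)$. By the Magnus embedding, it is non-zero
whenever this class involves a free generator not occurring in $m$. Hence
the image of $K$ has infinite rank.\eop

{\bf Proof of Theorem 2.} A group with $\P$ has finitely generated
multiplier. So if $\Gamma/[M,N]$ has $\P$, then by Theorem 1 the group
$\Gamma$ is finitely generated and $L=MN$ has finite index. Under these
two conditions $L$ is finitely presented, and $\Gamma/[M,N]$ has $\P$ if
and only if its subgroup of finite index $L/[M,N]$ does. Now apply
Lemma~1.\eop

{\bf Proof of Corollary 1.} If $L=MN$ has finite index, then $\Gamma$ is
finitely generated, since $L$ is normally finitely generated. The groups
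$L/M$ and $L/N$ have finite index in the finitely presented groups
$\Gamma/M$ and $\Gamma/N$. By Theorem 2, $\Gamma/[M,N]$ is finitely
presented. This implies type $FP_2$, which implies that the multiplier
has finite rank. By Theorem 1, the last condition implies that $L$ has
finite index.\eop

{\bf Remark.} Central quotients cannot be avoided in Theorem 2. The group
of H.~Abels \cite{abels} is finitely presented and has infinitely
generated centre. Present its quotient by the centre as $F/M$, with $F$
free of finite rank. Then $F/M$ is not finitely presented, but $F/[M,F]$
is.

Theorem 1 does not extend to limit groups or to hyperbolic groups. In the
limit group $\Gamma=\langle a,b,c\mid[a,b]\rangle=\Z^2*\Z$, let $M$ and
$N$ be the normal closures of $\{a\}$ and $\{a,c\}$. Then
$\Gamma/MN\cong\Z$, but $[M,N]$ is the normal closure of $[a,c]$. If
$\Gamma$ is the group of a closed fibred hyperbolic $3$-manifold and
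$M=N$ is the group of the fibre, then $\Gamma/[M,N]$ is polycyclic. We do
not know whether Theorem 1 holds for all hyperbolic limit groups.

\end{document}
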